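\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\fm}{\mathfrak m}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
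\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Cn}{Cn}

\title{Auxiliary Fields and K3 Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The supersymmetry algebra of a hyperk\"ahler sigma model has eight supercharges and closes only on shell. The free model and many interacting ones can be taken off shell with finitely many auxiliary fields. We prove that this is impossible when the target is a K3 surface, or any other compact hyperk\"ahler manifold that is not flat. At most five of the eight supercharges can close, and in two dimensions five do. The theorem holds in perturbation theory around any single vacuum. It assumes nothing about Lorentz invariance, R-symmetry, engineering dimensions, or the number of derivatives. The obstruction is the parity of the multiplicity of the tangent bundle in a complex over the space of supercharges. It applies to every hyperk\"ahler metric whose twistor family is irreducible in a sense taken from differential Galois theory.
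\end{abstract}

\tableofcontents

\section{Introduction}

In most supersymmetric field theories, the supercharges act on the physical fields with relations of the form
\begin{equation}\label{open}
\{Q_a,Q_b\}=2\Gamma^\mu_{ab}P_\mu+(\text{equations of motion}).
\end{equation}
The auxiliary field problem asks whether the last term can be removed by adding fields that do not propagate. It is the problem behind the challenge of Gates et al.\ \cite{GLPR}, and hence behind the theory of Adinkras.

The problem first becomes serious for matter with eight supercharges. The interactions of hypermultiplets are described by a sigma model with a hyperk\"ahler target \cite{AF,ST}. Harmonic and projective superspace take these models off shell at the price of infinitely many auxiliary fields \cite{GIKOS,LR}. It is widely believed that this price must be paid in general, but the arguments we know do not show it. The no-go theorem of Howe, Stelle and West \cite{HSW} concerns the free hypermultiplet with its internal symmetries kept manifest. It is evaded by the relaxed hypermultiplet \cite{HST} and by the $\cO(2j)$ multiplets of Lindstr\"om and Ro\v cek \cite{LR}. The latter have finitely many components and describe many curved targets, including the Atiyah--Hitchin metric \cite{IR}. An argument in \cite{GGRS} excludes certain formulations whose transformation laws are independent of the action. Most recently, Hul\'ik and Grassi \cite{HG} showed that at most five supercharges of the free hypermultiplet close with bosonic auxiliary fields that enter the fermion variations linearly and without derivatives. Some such restriction is unavoidable in any statement about the free theory, since the free theory does have finite off-shell formulations. An unrestricted obstruction has to come from the interactions.

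In this paper we find such an obstruction. We prove that \emph{the sigma model on a non-flat compact hyperk\"ahler manifold has no off-shell formulation with finitely many auxiliary fields, and that no six of its supercharges can be closed in this way} (theorem \ref{main}). The auxiliary fields may be bosons or fermions, and the transformations may be nonlinear and depend on the metric. The formulation is only required to exist as a formal power series around one point of the target.

Our starting point is the work of Eager, Noja, Senghaas and Walcher \cite{ENSW}, in which an off-shell multiplet is encoded by a finite complex of free modules over the polynomial functions of a supercharge $\lambda$. Its differential is $Q_\lambda$ at zero momentum. Linearizing an interacting theory around its vacua produces a family of such complexes over the target. On the nilpotence variety of the six-dimensional algebra \cite{ESW}, the cohomology of this family is holomorphic for one of the complex structures of the target. Away from that variety it has a flat connection. If the holomorphic tangent bundle has nothing in common with flat bundles, we can count how often it occurs. The physical fields contribute it once. In an off-shell formulation the fields and their equations of motion contribute equally, so the count is even. This is a geometric relative of the counting argument of Siegel and Ro\v cek \cite{SR}.

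Section \ref{sec:off} defines off-shell formulations and states the main theorem. Section \ref{sec:tw} introduces the irreducibility condition on the target, and the multiplicity that it allows us to define. Section \ref{sec:cx} constructs the complexes and proves the theorem, and section \ref{sec:beyond} describes what remains open. In appendix \ref{app} we prove that compact targets satisfy the irreducibility condition in the formal neighborhood of every point.

\section{Off-shell Formulations of the Sigma Model}\label{sec:off}

\subsection{The sigma model on constant fields}

Let $M$ be a hyperk\"ahler manifold of real dimension $4n$. Its complexified tangent bundle is
\[
T=\CC^2\otimes W,
\]
where $W$ has rank $2n$ and a parallel symplectic form, so that $W\cong W^*$. The Levi-Civita connection acts only on $W$. Its curvature is a section $\Omega$ of $\Sym^4W^*$.

We consider the six-dimensional sigma model with target $M$ \cite{ST}, or its reduction to any dimension $d\ge1$. The fields are a map $x$ to $M$ and fermions $\psi^{\alpha A}$ with values in $\CC^4\otimes W$. The supercharges span $S\cong\RR^8$, and
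\[
S_\CC=\Hom(\CC^4,\CC^2).
\]
The group $SU(2)_R$ acts on $\CC^2$ and makes $S$ a quaternionic plane.

We only need the model on fields that are constant in spacetime. There, up to normalization, the Lagrangian and the supercharges reduce to
\begin{equation}\label{std}
V_0=\Omega_{ABCD}(x)\,\psi^{1A}\psi^{2B}\psi^{3C}\psi^{4D},
\qquad
Q^0_\lambda=\lambda^i_\alpha\,\psi^{\alpha A}\,\nabla_{iA}.
\end{equation}
Here $\nabla_{iA}$ is the horizontal lift of a frame of $T$ to the space with coordinates $(x,\psi)$.

Since $\Omega$ is symmetric and $\psi$ is odd, a change of basis in $\CC^4$ multiplies $V_0$ by a determinant. In any basis, therefore, $V_0$ is linear in each of the four components of $\psi$. Its first derivatives vanish where two of the components vanish, and its second derivatives vanish where three do.

\subsection{Auxiliary fields}

Fix a point $x_0\in M$ and coordinates $x$ centered there. A \emph{local expression} is a formal power series in the fields and their derivatives, with constant complex coefficients.

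\begin{definition}[Finite Off-shell Formulation]\label{def:off}
Let $U\subseteq S_\CC$ be a linear subspace. A finite off-shell formulation for $U$ at $x_0$ consists of finitely many additional even or odd fields $u$, a local Lagrangian $\mathcal L(x,\psi,u)$, and local odd transformations $Q_\lambda$, linear in $\lambda\in U$, with the following properties.
\begin{enumerate}
\item $Q_\lambda^2$ is a translation on all fields, and $Q_\lambda\mathcal L$ is a total derivative.
\item The origin is a solution, and the Hessian of $\mathcal L$ in the undifferentiated $u$ is invertible there.
\item Eliminating $u$ gives the sigma model action. Modulo the equations of motion, $Q_\lambda$ acts on $x$ and $\psi$ by the usual transformations.
\end{enumerate}
For a real subspace of $S$, we apply the definition to its complexification.
\end{definition}

A smooth formulation on an open subset of $M$ gives such data by Taylor expansion.

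Now set all spacetime derivatives to zero. The Lagrangian becomes a series $V\in\CC[[x,\psi,u]]$, and each $Q_\lambda$ becomes an odd vector field. We drop the constant term of $V$ and shift $u$ so that its equation of motion is $u=0$. Let $I$ be the ideal generated by the first derivatives of $V$. The definition gives
\begin{equation}\label{data}
Q_\lambda^2=0,\qquad Q_\lambda V=0,\qquad V-V_0\in(u)^2,\qquad
Q_\lambda\equiv Q^0_\lambda \bmod I\ \text{ on $x$ and $\psi$}.
\end{equation}
The Hessian of $V$ in $u$ is invertible, so $I$ is generated by $u$ and the first derivatives of $V_0$. Differentiating $Q_\lambda V=0$ shows that $Q_\lambda I\subseteq I$. These finite-dimensional data are all that we use.

\subsection{The bound of five supercharges}

\begin{theorem}[No Finite Auxiliary Fields]\label{main}
Let $M$ be a compact hyperk\"ahler manifold that is not flat, and let $x_0\in M$. Suppose that a real subspace $U\subseteq S$ with $\dim U\ge5$ has a finite off-shell formulation at $x_0$. Then $\dim U=5$, and $U$ contains a quaternionic line.
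\end{theorem}

\begin{example}[Five Supercharges]\label{five}
In $d=2$, write the model in $(1,1)$ superspace. The three complex structures give three further supersymmetries of one chirality, and the resulting $(4,1)$ algebra closes off shell \cite{HP}. Hence the bound is attained in $d=2$, and by reduction in $d=1$, for every $M$.
\end{example}

We use the following property of $U$. The same condition on the rows of $\lambda$ appears for the free model in the proof of \cite[Proposition 5.1]{HG}.

\begin{definition}[Transverse Subspace]
A complex subspace $U\subseteq S_\CC$ is \emph{transverse} if $\dim U\ge5$ and the projection $U\to\Hom(\CC^4,\CC^2/\ell)$ is surjective for some line $\ell\subset\CC^2$. It is then surjective for generic $\ell$.
\end{definition}

\begin{lemma}\label{real}
Let $U\subseteq S$ be a real subspace with $\dim U\ge5$. If $U_\CC$ is not transverse, then $\dim U=5$ and $U$ contains a quaternionic line.
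\end{lemma}

\begin{proof}
Lines $\ell$ correspond to unit imaginary quaternions $J$. The space $\Hom(\CC^4,\CC^2/\ell)$ is $S$ with the complex structure $J$, and the image of $U_\CC$ is $U+JU$. If this is never all of $S$, then $U^\perp$ contains a $J$-complex line for every $J$.

Take two anticommuting units $J,J'$. Since $\dim U^\perp\le3$, the corresponding lines share a vector $v\ne0$. Then $v,Jv,J'v$ form a basis of $U^\perp$. Hence $\dim U=5$ and $U\supset(\mathbb Hv)^\perp$.
\end{proof}

\section{Geometry of the Twistor Family}\label{sec:tw}

For a single complex structure, all holomorphic bundles on a small ball are trivial. The data \eqref{data}, however, depend polynomially on $\lambda$. We therefore study holomorphic bundles that depend \emph{algebraically} on the twistor parameter $\zeta$. These are far from trivial, even locally on $M$.

\subsection{Dolbeault modules}

Let $K$ be the fraction field of $\CC[[x]]$, and let $k$ be an algebraic closure of $\CC(\zeta)$. For a field $K'\supseteq\CC$, write $K'k$ for the fraction field of the domain $K'\otimes_\CC k$, and put
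\[
L=Kk.
\]
The derivatives $\partial/\partial x^i$ extend $k$-linearly to $L$, and their common kernel is $k$. From now on $T$ and $W$ denote the $L$-vector spaces of sections with coefficients in $L$. Put
\[
\pi=(1,\zeta),\qquad \pi'=(0,1),\qquad T^{0,1}=\pi\otimes W\subset T.
\]
For a numerical value of $\zeta$, this is the antiholomorphic tangent bundle of the corresponding complex structure. It is parallel, hence involutive. The quotient $T/T^{0,1}\cong W$ carries the holomorphic symplectic form.

\begin{definition}[Dolbeault Module]
A \emph{Dolbeault module} is a finite-dimensional $L$-vector space with a flat connection $\db$ along $T^{0,1}$.
\end{definition}

Dolbeault modules form an abelian tensor category in which every object has finite length. The basic example is $W$ with the Levi-Civita connection. As the torsion vanishes, this agrees with the action of $T^{0,1}$ on $T/T^{0,1}$ by Lie brackets.

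Holomorphic jets make sense in this setting. The Taylor homomorphism $L\to L[[y]]$, $f(x)\mapsto f(x+y)$, transfers all data to a formal disc over $L$, where the theorems of Frobenius and Darboux apply. The holomorphic functions on the disc form a ring $L[[z]]$ in Darboux coordinates $z=(z_1,\dots,z_{2n})$. The holomorphic sections of a Dolbeault module $E$ form a free $L[[z]]$-module $\widehat E$. We obtain Dolbeault modules
\[
J^mE=\widehat E/(z)^{m+1}\widehat E,\qquad \cJ^m=(z)/(z)^{m+1},
\]
with the usual properties. The functor $J^m$ is exact, and there are natural maps
\begin{equation}\label{jets}
0\to W^*\otimes E\to J^1E\to E\to0,\qquad
\cJ^{m+1}\hookrightarrow J^mW^*\hookrightarrow (J^1)^mW^*.
\end{equation}
A splitting of the exact sequence on the left is a \emph{holomorphic connection} on $E$. A flat connection along all of $T$ that extends $\db$ gives one.

\begin{definition}[Twistor Irreducibility]\label{def:irr}
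We call $M$ \emph{twistor irreducible} at $x_0$ if
\begin{enumerate}
\item[(a)] the Dolbeault module $\Sym^jW$ is simple for every $j\ge1$, and
\item[(b)] the sequence $0\to\Sym^2W^*\to\cJ^2\to W^*\to0$ does not split.
\end{enumerate}
\end{definition}

\begin{example}[Hidden Symmetries]\label{glt}
A metric obtained from $\cO(2j)$ multiplets by the generalized Legendre transform has a nonconstant holomorphic function $f$ that is polynomial in $\zeta$ \cite{LR,IR}. This is a hidden symmetry in the sense of Dunajski and Mason \cite{DM}. The form $df$ spans a submodule of $W^*$, so (a) fails.
\end{example}

\begin{theorem}[Compact Targets]\label{compact}
A compact, simply connected hyperk\"ahler manifold with holonomy $Sp(n)$ is twistor irreducible at every point.
\end{theorem}

The proof is given in appendix \ref{app}. For the rest of this section, we assume that $M$ is twistor irreducible at $x_0$.

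\subsection{Galois groups of jets}

If $f\in L$ satisfies $\db f=0$, then $df$ is a horizontal element of $W^*$. It vanishes by (a), so $f\in k$. The field of constants is thus algebraically closed, and Picard--Vessiot theory applies \cite[Chapters 1, 2 and Appendix D]{vdPS}. Every Dolbeault module $E$ has a Galois group, which is a linear algebraic group over $k$. Its representations correspond to the subquotients of sums of tensor products of copies of $E$ and $E^*$.

Let $\cG_m$ be the group of $m$-jets of symplectic automorphisms of $k[[z]]$. Let $\cN_m$ be the kernel of $\cG_m\to\cG_1=Sp(2n,k)$. The Lie algebra of $\cN_m$ consists of the Hamiltonians $(z)^3/(z)^{m+2}$. The Galois group $\Gamma_m$ of $\cJ^m$ preserves the product and the symplectic form, so $\Gamma_m\subseteq\cG_m$. The maps $\Gamma_{m+1}\to\Gamma_m$ are surjective. These groups are a form of Malgrange's Galois groupoid \cite{Mal}, and our use of them is inspired by Casale's work on the irreducibility of the first Painlev\'e equation \cite{Cas}.

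\begin{lemma}\label{galois}
$\Gamma_m$ contains $\cN_m$ for every $m$.
\end{lemma}

\begin{proof}
The group $\Gamma_1$ has a faithful irreducible representation, so it is reductive. If $\Gamma_2\cap\cN_2$ were trivial, then $\Gamma_2\cong\Gamma_1$ and $\cJ^2$ would be semisimple, contrary to (b). Hence $\Gamma_2\cap\cN_2$ is a nonzero $\Gamma_1$-submodule of the space $\cN_2$ of cubic forms. By (a) it equals $\cN_2$.

It follows that $\Gamma_m\cap\cN_m$ surjects onto $\cN_2$ for $m\ge2$. The Poisson bracket $\Sym^3\otimes\Sym^j\to\Sym^{j+1}$ is a nonzero map to an irreducible representation of $Sp(2n,k)$, so it is onto. Thus $\cN_2$ is the abelianization of the unipotent group $\cN_m$, and the claim follows.
\end{proof}

\begin{lemma}\label{noflat}
$W$ is not a subquotient of any Dolbeault module with a holomorphic connection.
\end{lemma}

\begin{proof}
Suppose that $W$ is a subquotient of such a module $E$. Let $\langle E\rangle$ be the category of subquotients of tensor constructions $P$ on $E$. Each $P$ has a holomorphic connection, so $J^1P\cong P\oplus (W^*\otimes P)$ lies in $\langle E\rangle$. Since $J^1$ is exact, it preserves $\langle E\rangle$. By \eqref{jets}, every $\cJ^m$ lies in $\langle E\rangle$. Every $\Gamma_m$ is then a quotient of the Galois group of $E$. But $\dim\Gamma_m$ is unbounded by lemma \ref{galois}.
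\end{proof}

\subsection{The multiplicity of the tangent bundle}

Let $\cO_k$ and $\cO$ be the localizations at the origin of $k[t_1,t_2,t_3]$ and $L[t_1,t_2,t_3]$, and let $\fm\subset\cO$ be the maximal ideal. The variables $t_i$ will be coordinates on a family of supercharges. A \emph{Dolbeault $\cO$-module} is a finitely generated $\cO$-module with an $\cO_k$-linear flat connection along $T^{0,1}$.

\begin{definition}[Multiplicity]
For a Dolbeault $\cO$-module $N$, let $\mu(N)\in\ZZ_{\ge0}\cup\{\infty\}$ be the supremum over $a$ of the number of composition factors of $N/\fm^aN$ that are isomorphic to $W$.
\end{definition}

By the Artin--Rees lemma, $\mu$ is additive in short exact sequences. In particular, if $\mu(N)$ is finite, then $\mu(\fm^aN)=0$ for large $a$. Each $\fm^aN/\fm^{a+1}N$ is a quotient of a sum of copies of $N/\fm N$. Hence $\mu(N)=0$ if and only if $W$ does not occur in $N/\fm N$.

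By a \emph{parameter} we mean a nonzero $k$-linear combination $t$ of the $t_i$. We call $N$ \emph{integrable off the origin} if, for every parameter $t$, the connection $\db$ on $N[1/t]$ extends to an $\cO_k$-linear flat connection $\nabla$ along all of $T$. No compatibility between different parameters is required.

\begin{proposition}[Finiteness]\label{finite}
If $N$ is integrable off the origin, then $\mu(N)<\infty$.
\end{proposition}

\begin{proof}
A connection preserves the submodule of elements killed by a power of any given ideal. Therefore the largest submodule of $N$ of dimension at most $i$, and the quotient by it, are again integrable off the origin. The submodule for $i=0$ has finite length. It suffices to prove, by induction on $\dim N$, that $\mu(N)=0$ when $N$ has no $\fm$-torsion. Taking $i=1$ reduces this to two cases.

\emph{Case 1: $N$ has dimension one.} We saturate $N$ under the connection, as in \cite{GL}. Choose a parameter $t$ that is a nonzerodivisor on $N$. Inside $N[1/t]$, define
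\[
N_0=N,\qquad N_{j+1}=N_j+\nabla_TN_j.
\]
These are finitely generated $\cO$-modules, and flatness shows inductively that they are stable under $\db$. If $N_1\subseteq t^{-b}N$, then $N_j\subseteq t^{-bj}N$. The Dolbeault modules $G_j=N_j/N_{j-1}$ therefore satisfy
\[
\sum_{j=1}^r\dim_LG_j\le br\dim_L(N/tN).
\]
So $\dim_LG_j$ is bounded along an infinite sequence of $j$.

The connection induces surjective morphisms $W\otimes G_j\to G_{j+1}$, where $W=T/T^{0,1}$. By flatness their iterates factor through $\Sym^jW\otimes G_1$, and give morphisms
\[
\Sym^jW\longrightarrow\Hom_L(G_1,G_{j+1}).
\]
As $\dim\Sym^jW>j$, one of these is not injective. It is then zero by (a), and $G_{j+1}=0$. Thus $N_j$ is stable under $\nabla$, and $N_j/\fm N_j$ has a holomorphic connection. Lemma \ref{noflat} gives $\mu(N_j)=0$, and hence $\mu(N)=0$.

\emph{Case 2: all associated primes of $N$ have dimension at least two.} Then $\mathrm{Ext}^2_\cO(N,\cO)$ has finite length, and by local duality so does $H^1_\fm(N)$. The module $N'\supseteq N$ of sections of $N$ over the punctured spectrum is therefore finitely generated, of depth at least two. It inherits $\db$. Since $N'[1/t]=N[1/t]$ for all parameters, it is integrable off the origin.

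Choose a parameter $t$ that is a nonzerodivisor on $N'$. The quotient $N'/tN'$ is integrable off the origin, has no $\fm$-torsion, and has smaller dimension. By induction, $W$ does not occur in $N'/\fm N'$. Hence $\mu(N)\le\mu(N')=0$.
\end{proof}

\section{Complexes from Auxiliary Fields}\label{sec:cx}

We now prove the general form of the obstruction, which does not require compactness.

\begin{theorem}[Parity Obstruction]\label{obstruction}
Let $M$ be twistor irreducible at $x_0$, and let $U\subseteq S_\CC$ be transverse. Then there is no finite off-shell formulation for $U$ at $x_0$. The same holds for the target $M\times Y$ at $(x_0,y_0)$, for any hyperk\"ahler manifold $Y$ and any $y_0\in Y$.
\end{theorem}

We assume that the data \eqref{data} exist and derive a contradiction. Until the last step, $Y$ is a point.

\subsection{A slice to the nilpotence variety}

The nilpotence variety of the six-dimensional algebra is the locus of matrices of rank at most one in $\Hom(\CC^4,\CC^2)$. It has codimension three. We choose a slice to it inside $U\otimes k$.

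Write elements of $S_\CC\otimes k$ as $\pi\otimes v+\pi'\otimes w$, with $v,w\in(k^4)^*$. By transversality, the projection to $w$ is surjective on $U\otimes k$ and has a nonzero kernel. Choose $\lambda_0=\pi\otimes v_0\neq0$ in the kernel. Choose also $\lambda_i=\pi\otimes v_i+\pi'\otimes w_i$ in $U\otimes k$ such that $v_0,w_1,w_2,w_3$ is a basis, and put
\[
\lambda=\lambda_0+t_1\lambda_1+t_2\lambda_2+t_3\lambda_3.
\]
Let $\chi_0,\dots,\chi_3$ be the basis of $\cO_k^4$ dual to $v_0+\sum t_iv_i,\ w_1,\ w_2,\ w_3$. Then
\begin{equation}\label{slice}
\lambda\chi_0=\pi,\qquad \lambda\chi_i=t_i\,\pi'\quad(i=1,2,3).
\end{equation}
We write $Q=Q_\lambda$, acting on $\CC[[x,\psi,u]]\otimes\cO_k$.

\subsection{Linearization along invariant backgrounds}

\begin{construction}\label{constr}
Let $t=\sum c_it_i$ be a parameter, and put $\chi=\sum c_i\chi_i$. Let $\cA=\cO\otimes_L\Lambda(\eta,\theta)$ be the exterior algebra on two copies of $W^*$, with generators $\eta^A$ and $\theta^A$. Give it the derivation
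\[
\mathsf d=(\pi^i\eta^A+t\,\pi'^i\theta^A)\,\nabla_{iA}.
\]
Define a homomorphism $\iota:\CC[[x,\psi,u]]\otimes\cO_k\to\cA$ by
\[
x\mapsto x,\qquad \psi\mapsto\chi_0\otimes\eta+\chi\otimes\theta,\qquad u\mapsto0.
\]
\end{construction}

After inverting $t$, the elements $\eta$ and $t\theta$ form a coframe. Since the connection has no torsion, $(\cA[1/t],\mathsf d)$ is the de Rham complex. The quotient $\cA_0=\cA/(\theta)$ is the Dolbeault complex, as in Rozansky--Witten theory \cite{RW}. Neither $\cA_0$ nor the map to it depends on $t$.

Only two components of $\psi$ are nonzero under $\iota$, so $\iota(I)=0$. It follows that
\[
\iota\circ Q=\mathsf d\circ\iota.
\]
Indeed, on $x$ and $\psi$ this follows from \eqref{std}, \eqref{data} and \eqref{slice}. On $u$ both sides vanish, because $Qu\in I$.

Let $\cT$ and $\cT^*$ be the pullbacks to $\cA_0$ of the modules of vector fields and of one-forms in $(x,\psi,u)$. They are $\ZZ/2$-graded and free of \emph{finite} rank. The Lie derivative along $Q$ gives each an odd differential that satisfies the Leibniz rule over $\mathsf d$. We call a free $\cA_0$-module of finite rank with such a differential a \emph{complex}. The Hessian of $V$ is a map
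\[
h:\cT\longrightarrow\cT^*.
\]
Differentiating $QV=0$ twice and using $\iota(I)=0$ shows that $h$ commutes with the differentials.

For a complex $\cE$, let $H(\cE)$ denote the cohomology of $\cE/\eta\cE$. This is a finitely generated $\ZZ/2$-graded $\cO$-module. For a linear multiplet, $\cT^*/\eta\cT^*$ is the complex of \cite{ENSW}, restricted to the slice. The filtration of $\cE$ by powers of $(\eta)$ has a spectral sequence with first page $\cA_0\otimes_\cO H(\cE)$. The differential on this page is a flat connection along $T^{0,1}$. Thus $H(\cE)$ is a Dolbeault $\cO$-module. Short exact sequences of complexes give long exact sequences of Dolbeault $\cO$-modules.

\begin{lemma}\label{equal}
The multiplicities $\mu(H(\cT))$ and $\mu(H(\cT^*))$ are finite and equal.
\end{lemma}

\begin{proof}
For each parameter $t$, the modules of vector fields and one-forms can also be pulled back to the de Rham complex $\cA[1/t]$. The same spectral sequence gives flat connections along all of $T$ on $H(\cT)[1/t]$ and $H(\cT^*)[1/t]$. Setting $\theta=0$ shows that they extend $\db$. Both multiplicities are therefore finite, by proposition \ref{finite}.

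For $\cE=\cT$ or $\cT^*$, the long exact sequence of multiplication by $t_1^a$ gives
\[
\mu\bigl(H(\cE/t_1^a\cE)\bigr)=2\mu(H(\cE))-2\mu\bigl(t_1^aH(\cE)\bigr).
\]
The last term vanishes for large $a$. Repeat this with $t_2$ and $t_3$. We find a ring $B=\cO_k/(t_1^{a_1},t_2^{a_2},t_3^{a_3})$ such that
\[
\mu\bigl(H(\cE\otimes_{\cO_k}B)\bigr)=8\,\mu(H(\cE))
\]
for both complexes.

The algebra $B$ has a functional $B\to k$ whose associated bilinear form is nondegenerate. It gives a perfect pairing between $\cT\otimes B$ and $\cT^*\otimes B$ over $\Lambda_L(\eta)$, compatible with the differentials. Their cohomologies are therefore dual Dolbeault modules. Since $W\cong W^*$, they contain $W$ equally often.
\end{proof}

Let $\Cn(h)$ be the mapping cone of the Hessian. It is the linearized Batalin--Vilkovisky complex on constant fields. Its long exact sequence and lemma \ref{equal} give
\begin{equation}\label{even}
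\mu\bigl(H(\Cn(h))\bigr)=2\mu(H(\cT))-2\mu\bigl(\operatorname{im}H(h)\bigr)\in2\ZZ .
\end{equation}

\subsection{The physical fields}

The cone can also be computed by eliminating the auxiliary fields. For the free hypermultiplet, the result is known to be a Buchsbaum--Rim complex, which resolves a module on the nilpotence variety \cite{EHSW}. The next lemma is its counterpart for a curved target.

\begin{lemma}\label{odd}
$\mu\bigl(H(\Cn(h))\bigr)=1$.
\end{lemma}

\begin{proof}
Over $\cA_0$ only one component of $\psi$ is nonzero, so the Hessian of $V_0$ vanishes. By \eqref{data}, $h$ is invertible on the $u$-block and zero on all other blocks. We get an exact sequence of complexes
\begin{equation}\label{four}
0\to\cK\to\cT\xrightarrow{\,h\,}\cT^*\to\cK^*\to0,
\end{equation}
where $\cK^*$ is free on $dx$ and $d\psi$, and $\cK$ is its dual.

The differential of an element of $I$ pulls back into the image of $h$. Hence the differential of $\cK^*$ is the Lie derivative along $Q^0_\lambda$. Use the basis given by the coframe $e^{iA}$ of $M$ and the covariant differentials $D\psi^{\alpha A}$. By Cartan's formula, this Lie derivative is the sum of three terms: the map $e\mapsto\lambda D\psi$, the Levi-Civita connection along $\pi\otimes\eta$, and a curvature term quadratic in $\eta$. The last term does not affect the first page of the spectral sequence. So $H(\cK)$ is the Dolbeault module $W$ tensored with the cohomology of $\lambda:\cO^4\to\cO^2$, where $\cO^4$ is odd and $\cO^2$ is even. For $H(\cK^*)$ we use the transpose. By \eqref{slice},
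\[
H(\cK)=\underbrace{W\otimes\cO/\fm}_{\text{even}}\ \oplus\ \underbrace{W\otimes Z}_{\text{odd}},
\qquad
H(\cK^*)=\underbrace{W\otimes Z'}_{\text{odd}}.
\]
Here $Z=\ker(\cO^3\to\cO)$ and $Z'=\coker(\cO\to\cO^3)$, and both maps are given by $(t_1,t_2,t_3)$. The Koszul complex shows that $Z'\cong Z$, and that this module is torsion-free of depth two.

The sequence \eqref{four} gives an exact sequence
\[
H(\cK^*)\xrightarrow{\,\delta\,}H(\cK)\to H(\Cn(h))\to H(\cK^*)\xrightarrow{\,\delta\,}H(\cK).
\]
The map $\delta$ is a composite of two connecting homomorphisms, so it preserves parity. It is therefore given by a map $\delta_1:W\otimes Z'\to W\otimes Z$, and
\[
\mu\bigl(H(\Cn(h))\bigr)=1+\mu(\ker\delta_1)+\mu(\coker\delta_1).
\]
The left side is finite by \eqref{even}. In a finite-length subquotient of $W\otimes Z$, every composition factor is $W$. Hence $\ker\delta_1$ and $\coker\delta_1$ have finite length. The kernel vanishes because $Z'$ is torsion-free. The cokernel of an injection between modules of depth two has no $\fm$-torsion, so it vanishes as well.
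\end{proof}

\begin{proof}[Proof of theorem \ref{obstruction}]
If $Y$ is a point, lemma \ref{odd} contradicts \eqref{even}.

For general $Y$, keep the same field $L$, and let $\iota$ send the coordinates of $Y$ at $y_0$ and their fermions to zero. Everything up to \eqref{even} is unchanged. In the proof of lemma \ref{odd}, $W$ is replaced by $W\oplus W_Y$, where $W_Y$ is a trivial Dolbeault module. The two summands have no composition factor in common, so $\delta_1$ is block diagonal. The $W_Y$-block contributes nothing to $\mu$, and the $W$-block contributes one, as before.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
By the decomposition theorem \cite{Bea}, the universal cover of $M$ is a product $X\times Y$, where $X$ is compact and simply connected with holonomy $Sp(n')$ for some $n'\ge1$. By theorems \ref{compact} and \ref{obstruction}, $U_\CC$ is not transverse. Now apply lemma \ref{real}.
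\end{proof}

\begin{remark}
With infinitely many auxiliary fields, $H(\cT)$ need not be finitely generated, and proposition \ref{finite} does not apply. This is how harmonic and projective superspace escape the argument.
\end{remark}

\section{Beyond Compact Targets}\label{sec:beyond}

For an arbitrary hyperk\"ahler metric, theorem \ref{obstruction} is a necessary condition. If six real supercharges close with finitely many auxiliary fields, then the twistor fibers carry an additional structure that depends algebraically on $\zeta$. This structure is a nontrivial meromorphic subbundle of a symmetric power of the tangent bundle, or a meromorphic affine connection. The known finite formulations provide such a structure, as in example \ref{glt}. We have not determined which structures are sufficient.

Definition \ref{def:off} requires the algebra to close on translations alone. We do not treat formulations with additional gauge symmetries, or with central charges that act nontrivially on constant fields off shell. Finally, the upper bound of five holds in every dimension $d\le6$, while example \ref{five} shows that it is attained only for $d\le2$.

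\appendix

\section{Irreducibility of Compact Targets: Proofs}\label{app}

We prove theorem \ref{compact}. Let $X$ be compact and simply connected with holonomy $Sp(n)$. Its metric is real-analytic. Let $K_0$ be the field of global sections of the sheaf of fractions of complex-valued real-analytic functions on $X$. Real-analytic vector bundles are generated by their global sections. So we may take the coordinates $x^i$ in $K_0$, and $T$ and $W$ are defined over $K_0$. Taylor expansion at $x_0$ makes $K_0$ a differential subfield of $K$. Put $L_0=K_0k$.

We first verify definition \ref{def:irr} over $L_0$, using compactness. We then show that no new submodules appear over $L$.

\subsection{Global structures}

The facts about generic complex structures in the next proof are well known; see \cite{Ver}.

\begin{lemma}\label{global}
Conditions \emph{(a)} and \emph{(b)} hold over $L_0$.
\end{lemma}

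\begin{proof}
A nontrivial submodule of $\Sym^jW$, or a splitting in (b), involves finitely many elements of $k$. It can therefore be specialized to all but finitely many values $\zeta\in\CC$. Let $X_\zeta$ be the corresponding complex manifold. In local holomorphic frames, the specialized object is described by quotients $a(z,\bar z)/b(z,\bar z)$ of real-analytic functions, and these quotients are killed by $\db$. The complexification $a(z,w)/b(z,w)$ is then independent of $w$, so the quotient is meromorphic. We obtain either a coherent subsheaf of $\Sym^jTX_\zeta$ of intermediate rank, or a meromorphic connection on $TX_\zeta$.

For $\alpha\in H^2(X,\RR)$, the degree of $\alpha$ on $X_\zeta$ is proportional to its $L^2$ pairing with the K\"ahler form $\omega_\zeta$. This pairing is a linear function on the three-dimensional space spanned by the K\"ahler forms. If $\alpha$ has type $(1,1)$ on $X_\zeta$, the function vanishes on $\omega_\zeta^\perp$. So a given class has type $(1,1)$ and nonzero degree for at most two complex structures. We may thus choose $\zeta$ so that every integral $(1,1)$-class has degree zero. Then all coherent sheaves on $X_\zeta$ have degree zero, and $X_\zeta$ contains no divisors.

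The bundle $\Sym^jTX_\zeta$ is Hermitian--Einstein with irreducible holonomy, hence stable \cite{Kob}. This excludes the subsheaf. A meromorphic connection has no polar divisor, so it is holomorphic. Then $c_2(X)$ vanishes in real cohomology \cite{Ati}. A compact Ricci-flat K\"ahler manifold with $c_2=0$ is flat \cite{Kob}, which is a contradiction.
\end{proof}

In particular, lemma \ref{galois} holds over $L_0$, with the same proof.

\subsection{A finiteness lemma}

An equation along $T^{0,1}$ constrains only half of the derivatives. If the solution is algebraic in $\zeta$, however, the equation becomes a system of finite type, like the equation for a Killing spinor.

\begin{lemma}\label{fintype}
Let $f_1,\dots,f_r\in L$, and suppose that their derivatives along an $L_0$-basis of $T^{0,1}$ lie in $L_0(f_1,\dots,f_r)$. Then the field generated by the $f_i$ and all their derivatives has finite transcendence degree over $L_0$.
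\end{lemma}

\begin{proof}
Choose a differential subfield $K_1\subseteq K$, generated over $K_0$ by finitely many elements and their derivatives, such that all $f_i$ lie in $L_1=K_1k$. The space of K\"ahler differentials $P=\Omega_{K_1/K_0}$ is a finitely generated module over $K_1[\partial_1,\dots,\partial_{4n}]$, where $\partial_i(dg)=d(\partial_ig)$. Choose a good filtration $F$ on $P$, so that $\gr P$ is a finitely generated graded module over $\Sym T$. Put $P_1=P\otimes_{K_1}L_1=\Omega_{L_1/L_0}$.

Tensoring with $k$ over $\CC$ preserves domains. The associated primes of $\gr P_1$ are therefore extended from primes defined over $K_1$. Since $1$ and $\zeta$ are linearly independent over $K_1$, such a prime contains $T^{0,1}=(1,\zeta)\otimes W$ only if it contains $T$. Hence the elements of $\gr P_1$ killed by a power of the ideal $(T^{0,1})$ form a module of finite length. They have degree at most some $j_0$.

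Let $P'\subseteq P_1$ be the sum of all finite-dimensional subspaces that are stable under $T^{0,1}$. Repeated differentiation along $T^{0,1}$ keeps an element of $P'$ in a bounded step of the filtration. Its symbol is therefore killed by a power of $(T^{0,1})$. Thus $P'\subseteq F_{j_0}P_1$, and $P'$ is finite-dimensional.

If a subspace $E$ is stable under $T^{0,1}$, so is $E+T\cdot E$, by the commutation relations. Hence $P'$ is stable under all of $T$. By hypothesis the span of the $df_i$ is stable under $T^{0,1}$. So $P'$ contains $d(\partial^\alpha f_i)$ for all $\alpha$ and $i$. In characteristic zero, algebraically independent elements have linearly independent differentials, and the claim follows.
\end{proof}

\subsection{From global to local}

\begin{proof}[Proof of theorem \ref{compact}]
Let $E$ be $\Sym^jW$ or $\cJ^2$, and let $E'\subseteq E$ be a Dolbeault submodule over $L$. We show that $E'$ is stable under all Hamiltonians in $(z)^2$, acting by Lie derivatives on the fiber $E=\widehat E/(z)\widehat E$. This is enough. Quadratic Hamiltonians act irreducibly on $\Sym^jW$, which gives (a). An element of $\cJ^2$ with nonzero linear part is sent by some cubic Hamiltonian to a nonzero element of $\Sym^2W^*$, which gives (b).

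The coordinates of $E'$ in an affine chart of the Grassmannian satisfy Riccati equations along $T^{0,1}$, with coefficients in $L_0$. By lemma \ref{fintype}, $E'$ is defined over a differential field of some finite transcendence degree $D$ over $L_0$. Every $J^mE'\subseteq J^mE$ is defined over the same field. Let $Y_m$ be the Zariski closure over $L_0$ of the point $J^mE'$ in the Grassmannian of $J^mE$. Then $\dim Y_m\le D$ for all $m$.

Since $J^mE'$ is a Dolbeault submodule, the homogeneous ideal of $Y_m$ is stable under $\db$. In a horizontal Darboux frame over a Picard--Vessiot extension of $L_0$, the variety $Y_m$ is therefore invariant under the Galois group. By lemmas \ref{global} and \ref{galois}, it is invariant under $\cN_{m+2}$. This subgroup is normal in $\cG_{m+2}$, so the invariance holds in every Darboux frame. Consequently the $\cN_{m+2}$-orbit of $J^mE'$ has dimension at most $D$.

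Fix Darboux coordinates $z$ over $L$. Let $\mathfrak s_m\subseteq(z)^3$ be the space of Hamiltonians that preserve $\widehat E'$ modulo $(z)^{m+1}\widehat E$. Each $\mathfrak s_m$ contains a power of $(z)$ and has codimension at most $D$. The $\mathfrak s_m$ decrease with $m$, so they are eventually constant. Hence there is an $r$ such that all Hamiltonians in $(z)^r$ preserve $\widehat E'$.

For $e\in\widehat E'$, consider the map
\[
L[[z]]\longrightarrow\widehat E/\widehat E',\qquad g\longmapsto \operatorname{Lie}_{\{g,\,\cdot\,\}}e .
\]
It is a linear differential operator with values in a free module, and it vanishes on $(z)^r$. Any such operator is zero. Indeed, its commutators with the $z_i$ also vanish on $(z)^r$, so they are zero by induction on the order. The operator is then $L[[z]]$-linear, and it vanishes because its target is torsion-free.

Thus all Hamiltonians preserve $\widehat E'$. Those in $(z)^2$ fix the origin, so they preserve the fiber $E'$.
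\end{proof}

\end{document}
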